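\documentclass[a4paper, oneside, reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:width}}
\newtheorem*{thmB}{Theorem~\ref{thm:ellipsoid}}
\newtheorem*{thmC}{Theorem~\ref{thm:volume}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rv}{R_{\mathrm{vol}}}
\newcommand{\Rw}{R_{\mathrm{wid}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}{\textbf}
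\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Isodiametric and isoperimetric inequalities for magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension and at every scale, the ball has the largest magnitude among compact subsets of Euclidean space with a given mean width, and hence among those with a given diameter. We then bound the derivative at zero of the magnitude function, which is the maximal distance energy, from both sides. Meckes conjectured that for a convex body this derivative is half the first intrinsic volume; we show that this holds for ellipsoids and for no other convex body. In the opposite direction, we prove a sharp isoperimetric inequality in every dimension: among centrally symmetric convex bodies of given volume, the ball is the unique minimizer of the derivative. The proof rests on a sharp inequality between volume and Sobolev capacity of order \((n-1)/2\), valid for arbitrary subsets of \(\R^n\).
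\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks which subsets of Euclidean space have the largest and the smallest magnitude. The convex magnitude conjecture of Leinster and Willerton predicted that the ball is extremal in both directions: largest for its mean width and smallest for its volume. That conjecture is false, but these two predictions still make sense without it.

We prove the first prediction for all compact sets, at all scales and in all dimensions. We prove the second, again in all dimensions, for the derivative at zero of the magnitude function of a symmetric convex body. This derivative is the invariant that Roff and Willerton \cite{RW} attach to the microscopic weighting. Along the way we determine exactly when Meckes' conjectural formula for it is correct.

We first recall the invariants involved and what is known about them, and then state the results.

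\subsection{The magnitude function and the maximal energy}

Throughout, \(n \geq 2\), the set \(K \subset \R^n\) is compact and has at least two points, and \(B\) is the closed unit ball of \(\R^n\). Write \(\mathcal{M}_1(K)\) for the set of finite signed Borel measures of mass one on \(K\). Magnitude was introduced by Leinster \cite{Leinster}. By a theorem of Meckes \cite{MeckesPD}, the \define{magnitude function} \(\mu_K\) is given for \(t>0\) by
\begin{equation}\label{eq:magnitude}
\frac{1}{\mu_K(t)} = \inf_{\nu \in \mathcal{M}_1(K)} \iint e^{-t|x-y|} \dd\nu(x) \dd\nu(y),
\end{equation}
and we set \(\mu_K(0)=1\). The \define{maximal energy} of \(K\), which goes back to Alexander and Stolarsky \cite{AS}, is
\[
M(K) = \sup_{\nu \in \mathcal{M}_1(K)} I(\nu), \qquad \text{where } I(\nu) = \iint |x-y| \dd\nu(x)\dd\nu(y).
\]

For finite \(K\), Roff and Willerton \cite{RW} showed that the weightings on \(K\) converge as \(t \to 0\), that the limit maximizes \(I\), and that
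\begin{equation}\label{eq:derivative}
\mu_K'(0) = M(K).
\end{equation}
They conjectured \eqref{eq:derivative} for compact spaces of strictly negative type. Pendyala \cite[Theorem~3.1]{Pendyala} has since proved it for all compact spaces of negative type, so in particular for every \(K\) considered here.

\subsection{Magnitude and intrinsic volumes}

Let \(V_k\) denote the \(k\)th intrinsic volume and \(\omega_k\) the volume of the unit \(k\)-ball. Leinster and Willerton \cite{LW} conjectured that \(\mu_K(t) = \sum_k V_k(K)t^k/(k!\,\omega_k)\) when \(K\) is convex. Let \(\Rv(K)\) be the radius of the ball with the same volume as \(K\), and let \(\Rw(K)\) be the radius of the ball with the same mean width. By the Alexandrov--Fenchel inequalities, the conjecture would have implied
\begin{equation}\label{eq:prediction}
\mu_B\bigl(t\,\Rv(K)\bigr) \leq \mu_K(t) \leq \mu_B\bigl(t\,\Rw(K)\bigr).
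\end{equation}

Barcel\'o and Carbery \cite{BC} disproved the conjecture by computing \(\mu_B\) for \(n=5\). Two general bounds have served in its place: Leinster's lower bound \cite[Theorem~3.5.6]{Leinster} and, for convex \(K\), Meckes' upper bound \cite[Theorem~1]{MeckesIV}. They read
\[
\frac{V_n(K)}{n!\,\omega_n}\,t^n \leq \mu_K(t) \leq \sum_{k=0}^n \frac{\omega_k}{4^k}V_k(K)\,t^k .
\]
Neither is an identity for the ball. For a smooth convex body, the expansion of Gimperlein, Goffeng and Louca \cite{GGL} gives \eqref{eq:prediction} once \(t\) is sufficiently large.

At small scales, Meckes' bound gives \(\mu_K'(0) \leq \frac12 V_1(K)\), and he conjectured that equality holds for every convex body \cite[Conjecture~5]{MeckesIV}; see also \cite[\S6.1]{RW}. In view of \eqref{eq:derivative}, equality for balls follows from work of Hinrichs, Nickolas and Wolf \cite{HNW}, and for ellipsoids from work of Carando, Galicer and Pinasco \cite{CGP}. Meckes' lower bound on the derivative \cite[Corollary~6]{MeckesIV} is obtained from the balls inscribed in \(K\).

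The analogues of \eqref{eq:prediction} for Newtonian capacity are classical \cite{PS}. Magnitude is also a capacity, but for a Sobolev space of order \((n+1)/2\) \cite{MeckesCap}. At orders above one, symmetric rearrangement need not decrease the norm, and the equilibrium distributions are not positive measures. Other arguments are therefore needed.

\subsection{Outline of the paper}

In Section~\ref{sec:width} we prove the upper half of \eqref{eq:prediction} in a stronger form, which takes account of the width in each direction. Let \(b(\theta)\) be half the width of \(K\) in the direction \(\theta\), and let \(\mathrm{d}\theta\) be the uniform probability measure on \(S^{n-1}\).

\begin{thmA}
For every compact \(K \subset \R^n\) and every \(t>0\),
\[
\mu_K(t) \leq \left( \int_{S^{n-1}} \frac{\mathrm{d}\theta}{\mu_B(t\,b(\theta))} \right)^{-1}
\leq \mu_B\bigl(t\,\Rw(K)\bigr) \leq \mu_B\bigl(\tfrac12 t \diam K\bigr).
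\]
If \(\mu_K(t) = \mu_B(t\,\Rw(K))\) for some \(t>0\), then the convex hull of \(K\) is a ball.
\end{thmA}

The first inequality comes from restricting Fourier transforms to lines through the origin. We take this idea from Bianchi and Kelly's proof of the Blaschke--Santal\'o inequality \cite{BK}; the accompanying reduction of a radial problem to one variable appears in Holt and Vaaler \cite{HV}. The second inequality depends on a new fact about balls: the function \(1/\mu_B\) is strictly convex. Our proof of this uses no formula for \(\mu_B\), so it covers even dimensions as well as odd ones.

Section~\ref{sec:ellipsoid} settles Meckes' conjecture.

\begin{thmB}
A compact convex set \(K \subset \R^n\) satisfies \(\mu_K'(0) = \frac12 V_1(K)\) if and only if it is an ellipsoid, possibly of dimension less than \(n\). Otherwise, \(\mu_K'(0) < \frac12 V_1(K)\).
\end{thmB}

This raises the question of how small the derivative can be, which we take up in Section~\ref{sec:volume}. A \define{star body} is a set \(\{r\theta \mid \theta\in S^{n-1},\ 0 \leq r \leq \rho(\theta)\}\) with \(\rho\) continuous and positive. We call it \define{balanced} if the origin is the only point fixed by all the orthogonal maps preserving it. Centrally symmetric convex bodies with non-empty interior are balanced when centred at the origin, and so are regular simplices.

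\begin{thmC}
Every balanced star body \(K \subset \R^n\) satisfies
\[
\mu_K'(0) \geq \Rv(K)\, \mu_B'(0),
\]
with equality if and only if \(K\) is a ball.
\end{thmC}

For a centrally symmetric convex body, then,
\[
\Rv(K) \leq \frac{\mu_K'(0)}{\mu_B'(0)} \leq \Rw(K).
\]
Thus the derivative lies between the two sides of Urysohn's inequality. Balls are the equality cases on the left and ellipsoids are those on the right.

We deduce Theorem~\ref{thm:volume} from a sharp inequality for the capacity of order \((n-1)/2\), Theorem~\ref{thm:capacity}, which needs no assumption on the set. Its proof is given in Section~\ref{sec:proof}. We do not prove the lower half of \eqref{eq:prediction} at all scales, or without a symmetry assumption; Remark~\ref{rem:limits} explains where the argument stops.

\subsection*{AI declaration}

This paper, including its proofs, was produced by an AI system.

\section{The ball maximizes magnitude}
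\label{sec:width}

We begin by expressing the magnitude of the ball through an extremal problem in one variable, which also bounds the magnitude of every other set. We then prove that \(1/\mu_B\) is convex and deduce the main inequality.

\subsection{Restricting to lines}

Write \(\widehat\nu(\xi) = \int e^{i\xi\cdot x}\dd\nu(x)\). The Fourier transform of \(e^{-t|x|}\) is a multiple of the Poisson kernel. In polar coordinates, this gives
\begin{equation}\label{eq:polar}
\iint e^{-t|x-y|}\dd\nu(x)\dd\nu(y) = \int_{S^{n-1}}\int_\R |\widehat\nu(r\theta)|^2\, p_t(r) \dd r \dd\theta,
\end{equation}
where
\[
p_t(r) = a_n \frac{t\,|r|^{n-1}}{(t^2+r^2)^{(n+1)/2}}
\]
and the constant \(a_n\) makes \(p_t\) a probability density. Write \(\|F\|_t^2 = \int_\R |F|^2 p_t\). These norms are equivalent for all \(t>0\).

\begin{definition}
For \(R>0\), let \(\cH_R\) be the space of entire functions \(F\) of exponential type at most \(R\) with \(\|F\|_1<\infty\).
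\end{definition}

\begin{lemma}\label{lem:space}
The elements of \(\cH_R\) are the functions \(F(z) = a + z\,\widehat u(z)\) with \(a\in\C\) and \(u \in L^2[-R,R]\), and \(\|F\|_1\) is comparable to \(|a|+\|u\|_{L^2}\). In particular, \(\cH_R\) is a Hilbert space whose bounded subsets are locally uniformly bounded on \(\C\).
\end{lemma}

\begin{proof}
Since \(r^2p_1(r)\) is bounded, each such function lies in \(\cH_R\), with \(\|F\|_1\) at most a constant times \(|a|+\|u\|_{L^2}\).

Conversely, let \(F \in \cH_R\). The entire function \(F(z)\sin^{n+1}(z)/z\) has type at most \(R+n+1\), and its norm in \(L^2(\R)\) is \(O(\|F\|_1)\). By the Paley--Wiener theorem it is \(O(\|F\|_1)\) on the unit circle, so \(F\) is \(O(\|F\|_1)\) on the unit disc. Hence \((F(z)-F(0))/z\) has norm \(O(\|F\|_1)\) in \(L^2(\R)\), and the Paley--Wiener theorem supplies \(u\).
\end{proof}

It follows that a unique function \(F_{t,R} \in \cH_R\) minimizes \(\|F\|_t\) subject to \(F(0)=1\). By uniqueness it is even, and real on the real axis. It satisfies
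\begin{equation}\label{eq:orthogonal}
\int_\R F_{t,R}\, G\, p_t = 0 \quad \text{for all } G \in \cH_R \text{ with } G(0)=0.
\end{equation}
Write \(F_R = F_{1,R}\) and \(\lambda(R) = \|F_R\|_1^2\). Rescaling the variable shows that \(\|F_{t,R}\|_t^2 = \lambda(tR)\).

Let \(h\) be the support function of \(K\), and put
\[
b(\theta) = \tfrac12\bigl(h(\theta)+h(-\theta)\bigr), \qquad m(\theta) = \tfrac12\bigl(h(\theta)-h(-\theta)\bigr).
\]
Then \(b>0\) almost everywhere, \(\Rw(K) = \int b \dd\theta\), and \(|x\cdot\theta - m(\theta)| \leq b(\theta)\) for \(x \in K\). So, for \(\nu \in \mathcal{M}_1(K)\), the function
\[
G_\theta(z) = e^{-izm(\theta)}\,\widehat\nu(z\theta)
\]
lies in \(\cH_{b(\theta)}\) and has \(G_\theta(0)=1\). By \eqref{eq:polar} and \eqref{eq:orthogonal},
\begin{equation}\label{eq:lines}
\iint e^{-t|x-y|}\dd\nu(x)\dd\nu(y) = \int_{S^{n-1}} \Bigl( \lambda(t\,b(\theta)) + \|G_\theta - F_{t,b(\theta)}\|_t^2 \Bigr) \dd\theta .
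\end{equation}

\begin{prop}\label{prop:ball}
For every \(R>0\) we have \(\lambda(R) = 1/\mu_B(R)\).
\end{prop}

\begin{proof}
Taking \(K=RB\) and \(t=1\) in \eqref{eq:lines} gives \(1/\mu_B(R) \geq \lambda(R)\).

For the converse, let \(\chi\) be the Fourier transform of a smooth even probability density supported in \([-1,1]\). For \(0<\eps<1\), put
\begin{equation}\label{eq:smoothing}
F^\eps(z) = F_R\bigl((1-\eps)z\bigr)\,\chi(\eps R z).
\end{equation}
By Lemma~\ref{lem:space}, \(F^\eps \to F_R\) in \(\cH_R\) as \(\eps \to 0\), and \(F^\eps(z) = O((1+|z|)^{-k}e^{R|\Im z|})\) for every \(k\).

As \(F^\eps\) is even, \(\zeta \mapsto F^\eps(\sqrt{\zeta\cdot\zeta})\) is entire on \(\C^n\). It decays rapidly on \(\R^n\), and it is \(O(e^{R|\Im\zeta|})\) because \(|\Im\sqrt{\zeta\cdot\zeta}| \leq |\Im \zeta|\). By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of a smooth real function of mass one supported in \(RB\). Now \eqref{eq:magnitude} and \eqref{eq:polar} give \(1/\mu_B(R) \leq \|F^\eps\|_1^2\), and we let \(\eps \to 0\).
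\end{proof}

\subsection{The reciprocal of the magnitude of a ball is convex}

The next lemma is modelled on a familiar property of orthogonal polynomials and of Krein's strings \cite{DM}: zeros are eigenvalues, so they move monotonically as the space grows.

\begin{lemma}\label{lem:zeros}
The number \(F_R(i)\) is positive and is a non-decreasing function of \(R\).
\end{lemma}

\begin{proof}
Let \(\mathcal V_R\) consist of the even functions in \(\cH_R\) that vanish at \(0\). Its orthogonal complement among the even functions is spanned by \(F_R\). Define a positive, injective operator \(T_R\) on \(\mathcal V_R\) by
\[
\langle T_R G, G\rangle_1 = \int_\R |G(r)|^2\, r^{-2}\, p_1(r)\dd r .
\]
This operator is compact. Indeed, if \(G_k \to 0\) weakly then \(G_k(z)/z \to 0\) locally uniformly by Lemma~\ref{lem:space} and Montel's theorem, while the region \(|r|>L\) contributes at most \(L^{-2}\|G_k\|_1^2\).

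A non-zero \(G \in \mathcal V_R\) satisfies \(T_RG = \kappa G\) if and only if \(G/z^2-\kappa G\) is orthogonal to \(\mathcal V_R\), that is, if and only if \(G\) is a multiple of \(z^2F_R(z)/(1-\kappa z^2)\). For \(\kappa \neq 0\), the latter function belongs to \(\mathcal V_R\) exactly when \(F_R(\kappa^{-1/2})=0\). So the eigenvalues \(\kappa_1>\kappa_2>\cdots\) of \(T_R\) are simple, and the zeros of \(F_R\) are the real numbers \(\pm\kappa_j^{-1/2}\). These zeros are simple, since a double zero \(\zeta\) would let us take \(G = z^2F_R/(z^2-\zeta^2)^2\) in \eqref{eq:orthogonal} and obtain a positive integral.

The entire function \(F_R(\sqrt z)\) has order at most \(1/2\). Hadamard's theorem therefore gives \(F_R(z) = \prod_j (1-\kappa_jz^2)\), so \(F_R(i) = \prod_j(1+\kappa_j)\). The spaces \(\mathcal V_R\) increase with \(R\), so each \(\kappa_j\) is non-decreasing in \(R\) by the min-max principle.
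\end{proof}

\begin{theorem}\label{thm:convex}
The function \(1/\mu_B\) is smooth and strictly convex on \((0,\infty)\).
\end{theorem}

\begin{proof}
Fix \(R\). Each \(t\)-derivative of \(p_t\) is bounded by a multiple of \(p_1\), locally uniformly in \(t\), so the inner product on \(\cH_R\) depends smoothly on \(t\). Hence so do \(F_{t,R}\) and \(\lambda(tR)\). Differentiate the identity
\[
\frac{\lambda(tR)}{t} = \int_\R F_{t,R}^2\, \frac{p_t}{t}
\]
at \(t=1\). The derivative of \(F_{t,R}\) contributes nothing, by \eqref{eq:orthogonal}, and we find
\[
\lambda(R) - R\lambda'(R) = (n+1)J(R), \qquad \text{where } J(R) = \int_\R \frac{F_R^2}{1+r^2}\,p_1 .
\]
Thus \(R\lambda''(R) = -(n+1)J'(R)\), and it suffices to show that \(J\) is strictly decreasing.

Let \(R<S\) and put \(D = F_R-F_S\). The functions
\[
\frac{D(z)+z^2D(i)}{1+z^2} \qquad\text{and}\qquad \frac{z^2\bigl(F_S(z)-F_S(i)\bigr)}{1+z^2}
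\]
lie in \(\cH_S\) and vanish at \(0\). Applying \eqref{eq:orthogonal} to each, and writing \(d = \int \frac{r^2F_S}{1+r^2}p_1\), we obtain
\[
\int_\R \frac{D F_S}{1+r^2}\,p_1 = \bigl(F_S(i)-F_R(i)\bigr)\,d
\qquad\text{and}\qquad
\int_\R \frac{r^2F_S^2}{1+r^2}\,p_1 = F_S(i)\,d .
\]
By Lemma~\ref{lem:zeros}, the second identity shows that \(d>0\), and then the first integral is non-negative. Since \(F_R^2-F_S^2 = D^2+2DF_S\), it follows that
\[
J(R)-J(S) \geq \int_\R \frac{D^2}{1+r^2}\,p_1 \geq 0 .
\]
In particular, \(\lambda\) is convex. If \(D=0\) then \(\lambda(R)=\lambda(S)\), so the convex non-increasing function \(\lambda\) is constant on \([R,\infty)\). This is impossible, because \(B\) has infinitely many points and so \(\mu_B(t)\to\infty\) as \(t \to \infty\). Hence \(J(R)>J(S)\).
\end{proof}

\subsection{The inequalities for mean width and diameter}

\begin{theorem}\label{thm:width}
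For every compact \(K \subset \R^n\) and every \(t>0\),
\[
\mu_K(t) \leq \left( \int_{S^{n-1}} \frac{\mathrm{d}\theta}{\mu_B(t\,b(\theta))} \right)^{-1}
\leq \mu_B\bigl(t\,\Rw(K)\bigr) \leq \mu_B\bigl(\tfrac12 t \diam K\bigr).
\]
If \(\mu_K(t) = \mu_B(t\,\Rw(K))\) for some \(t>0\), then the convex hull of \(K\) is a ball.
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:magnitude}, \eqref{eq:lines} and Proposition~\ref{prop:ball}. The second is Jensen's inequality, by Theorem~\ref{thm:convex}. The third holds because \(b \leq \frac12\diam K\) and \(\mu_B\) is non-decreasing.

Suppose that \(\mu_K(t) = \mu_B(tR)\), where \(R = \Rw(K)\). By strict convexity, \(b\) is constantly \(R\). Take a minimizing sequence \((\nu_k)\) in \eqref{eq:magnitude}. Along it, \(\int\|G_\theta-F_{t,R}\|_t^2\dd\theta \to 0\) by \eqref{eq:lines}. The functional \(F \mapsto F'(0)\) is bounded on \(\cH_R\) and vanishes at \(F_{t,R}\), while
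\[
G_\theta'(0) = i\left(\theta\cdot\int x\dd\nu_k(x) - m(\theta)\right).
\]
So \(m\) is a limit of linear functions in \(L^2(S^{n-1})\), and is therefore linear. Thus \(h = R+m\) is the support function of a ball.
\end{proof}

\begin{example}
In \(\R^3\) we have \(\mu_B(t) = 1+2t+t^2+t^3/6\) \cite{BC}. So every compact \(K\subset\R^3\) of diameter \(\delta\) satisfies the sharp bound
\[
\mu_K(1) \leq 1+\delta+\tfrac14\delta^2+\tfrac1{48}\delta^3 .
\]
\end{example}

\section{The derivative at zero and the first intrinsic volume}
\label{sec:ellipsoid}

For the maximal energy, the counterpart of \eqref{eq:lines} can be written without Fourier transforms. Averaging over projections is a standard device in this setting \cite{HNW,CGP}; our concern is the case of equality.

Let \(\gamma_n = \bigl(\int|\theta_1|\dd\theta\bigr)^{-1}\). Then \(|x| = \gamma_n\int|x\cdot\theta|\dd\theta\), and \(\frac12V_1(K) = \gamma_n\Rw(K)\) for convex \(K\). Given \(\nu \in \mathcal{M}_1(K)\), put \(\Phi_\theta(u) = \nu\{x \mid x\cdot\theta \leq u\}\). We have
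\[
\iint|(x-y)\cdot\theta|\dd\nu(x)\dd\nu(y) = 2\int_\R\Phi_\theta(1-\Phi_\theta)\dd u,
\]
and completing the square gives
\begin{equation}\label{eq:crofton}
I(\nu) = \gamma_n\Rw(K) - 2\gamma_n\int_{S^{n-1}}\int_{m(\theta)-b(\theta)}^{m(\theta)+b(\theta)}\bigl(\Phi_\theta(u)-\tfrac12\bigr)^2\dd u\dd\theta .
\end{equation}

\begin{theorem}\label{thm:ellipsoid}
A compact convex set \(K \subset \R^n\) satisfies \(\mu_K'(0) = \frac12 V_1(K)\) if and only if it is an ellipsoid, possibly of dimension less than \(n\). Otherwise, \(\mu_K'(0) < \frac12 V_1(K)\).
\end{theorem}

\begin{proof}
By \eqref{eq:derivative} and \eqref{eq:crofton}, \(\mu_K'(0) = M(K) \leq \frac12V_1(K)\). Suppose that equality holds, and choose measures \(\nu_k\) for which the double integral in \eqref{eq:crofton} tends to zero. Integration by parts gives
\[
\int(x\cdot\theta)^j\dd\nu_k(x) = \frac{(m+b)^j+(m-b)^j}{2} - \int_{m-b}^{m+b} ju^{j-1}\bigl(\Phi_\theta(u)-\tfrac12\bigr)\dd u .
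\]
The left-hand side is a homogeneous polynomial of degree \(j\) in \(\theta\), and the last term tends to zero in \(L^2(S^{n-1})\). Taking \(j=1\) and \(j=2\), we see that \(m\) is linear and \(m^2+b^2\) is a quadratic form. So \(b^2\) is a non-negative quadratic form, and \(h=m+b\) is the support function of an ellipsoid.

The converse is known \cite{CGP}, but has a short proof. Apply the construction in \eqref{eq:smoothing} with \(R=1\) and with \(\cos z\) in place of \(F_R\). This gives measures \(\nu^\eps\in\mathcal{M}_1(B)\) whose projections to lines all equal one probability measure, which converges to \(\frac12(\delta_{-1}+\delta_1)\) as \(\eps\to0\). For a linear map \(A\), the energy of the image of \(\nu^\eps\) therefore converges to \(\gamma_n\int|A^{\mathrm T}\theta|\dd\theta = \gamma_n\Rw(AB)\).
\end{proof}

In particular, \(\mu_B'(0) = M(B) = \gamma_n\).

\section{The ball minimizes the derivative at zero}
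\label{sec:volume}

We now turn to lower bounds. In logarithmic polar coordinates, the maximal energy becomes a capacity of order \((n+1)/2\). We compare it with a capacity of order \((n-1)/2\), using an operator that acts along rays from the origin.

\subsection{Energies on the cylinder}

Write \(x = r\theta\) and \(s=\log r\), so that \(\R^n\setminus\{0\}\) is identified with the cylinder \(\cZ = \R\times S^{n-1}\). For a real function \(u\) on \(\cZ\), let \(u_\ell\) be its component in the spherical harmonics of degree \(\ell\), and put \(\widetilde u_\ell(\tau) = \int e^{-i\tau s}u_\ell(s,\cdot)\dd s\). Define
\[
\cP_\sigma(u) = \frac1{2\pi}\sum_{\ell\geq0}\int_\R P_\sigma(\tau,\ell)\,\|\widetilde u_\ell(\tau)\|_{L^2(\mathrm{d}\theta)}^2\dd\tau,
\]
where the \define{symbol} is
\[
P_\sigma(\tau,\ell) = 4^\sigma\left|\frac{\Gamma\bigl(\frac12(\ell+\frac n2+\sigma+i\tau)\bigr)}{\Gamma\bigl(\frac12(\ell+\frac n2-\sigma+i\tau)\bigr)}\right|^2 .
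\]
Note that \(P_{-\sigma} = 1/P_\sigma\). The following diagonalization is standard; see, for instance, Yafaev \cite{Yafaev}.

\begin{lemma}\label{lem:mellin}
Let \(u \in C_c^\infty(\cZ)\) and \(f(r\theta) = r^{\sigma-n/2}u(\log r,\theta)\). If \(0<\sigma<n/2\), then
\[
\int_{\R^n}|\xi|^{2\sigma}|\widehat f(\xi)|^2\dd\xi = (2\pi)^n\,n\omega_n\,\cP_\sigma(u).
\]
For \(\sigma=-(n+1)/2\), the same holds with \(\widehat f(\xi)-\widehat f(0)\) in place of \(\widehat f(\xi)\).
\end{lemma}

\begin{proof}
By orthogonality we may assume that \(f = g(r)Y(\theta)\), with \(Y\) a spherical harmonic of degree \(\ell\). Then \(\widehat f = (2\pi)^{n/2}i^\ell G(r)Y(\theta)\), where \(G\) is a Hankel transform of \(g\). Their Mellin transforms are related, for \(\Re z>-\ell-n/2\), by
\[
\int_0^\infty G(r)\,r^{n/2+z-1}\dd r = 2^z\,\frac{\Gamma\bigl(\frac12(\ell+\frac n2+z)\bigr)}{\Gamma\bigl(\frac12(\ell+\frac n2-z)\bigr)}\int_0^\infty g(r)\,r^{n/2-z-1}\dd r .
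\]
When \(\ell=0\), the left-hand side continues to the strip \(-2-n/2<\Re z<-n/2\), where it is given by the same integral with \(G-G(0)\) in place of \(G\). Now apply Plancherel's theorem on the line \(\Re z=\sigma\).
\end{proof}

We write \(\cP_\pm\) and \(P_\pm\) in the cases \(\sigma=(n\pm1)/2\). For integers \(j\geq-1\), let
\[
w_j(z) = \sqrt2\;\frac{\Gamma\bigl(\frac12(z+j+\frac32)\bigr)}{\Gamma\bigl(\frac12(z+j+\frac12)\bigr)}
\qquad\text{and}\qquad C_j = |w_j(i\tau)|^2 .
\]
Then \(w_j(z)w_{j+1}(z) = z+j+\frac12\). Writing \(c = (\tau^2+\frac14)^{1/2}\), we get
\begin{equation}\label{eq:recurrence}
C_jC_{j+1} = j(j+1)+c^2 ,
\end{equation}
and in particular \(C_{-1}=C_1\). Both symbols are telescoping products:
\begin{equation}\label{eq:products}
P_-(\tau,\ell) = C_\ell\, C_{\ell+1}\cdots C_{\ell+n-2}, \qquad P_+(\tau,\ell) = C_{\ell-1}\,C_{\ell+n-1}\,P_-(\tau,\ell).
\end{equation}

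\begin{lemma}\label{lem:gamma}
For every \(\tau\in\R\) and all integers \(j\geq0\) and \(k\geq j+2\), the following hold.
\begin{enumerate}
\item \(\frac15(j^2+c^2)<C_j^2<j^2+c^2\).
\item \(C_j<C_{j+1}\).
\item \(C_jC_k>jk+c^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\mathbf v_j=(j,c)\in\R^2\), let \(\alpha_j\) be the angle between \(\mathbf v_j\) and \(\mathbf v_{j+1}\), and put \(z_j=C_j/|\mathbf v_j|\). Then \eqref{eq:recurrence} says that \(z_jz_{j+1}=\cos\alpha_j\). The angles \(\alpha_j\) strictly decrease, by concavity of the arctangent, so \(z_j<z_{j+2}\). By Stirling's formula \(z_j\to1\). Hence \(z_j<1\) for all \(j\), and so both \(z_j\) and \(z_{j+1}\) exceed \(\cos\alpha_j\). Since \(\alpha_j\leq\arctan2\), this proves (1).

Part (2) follows from \(C_j^2<j^2+c^2\leq C_jC_{j+1}\). For (3), observe that
\[
z_jz_k>\cos\alpha_j\cos\alpha_{k-1}>\cos(\alpha_j+\alpha_{k-1})\geq\cos(\alpha_j+\cdots+\alpha_{k-1})=\frac{jk+c^2}{|\mathbf v_j|\,|\mathbf v_k|}. \qedhere
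\]
\end{proof}

By part (1), \(P_\pm\) is comparable to \((1+\tau^2+\ell^2)^{(n\pm1)/2}\). So \(\cP_\pm\) is the square of an equivalent norm on the Sobolev space \(H^{(n\pm1)/2}(\cZ)\).

\begin{definition}
For a star body \(K\), let
\[
\capa_\pm(K) = \min\bigl\{\cP_\pm(u) \bigm| u\in H^{(n\pm1)/2}(\cZ),\ u=e^{s/2} \text{ almost everywhere on } K\bigr\}.
\]
\end{definition}

The constraint defines a non-empty closed affine subspace, so there is a unique minimizer. It is invariant under every orthogonal map preserving \(K\).

\begin{prop}\label{prop:energy-capacity}
There is a constant \(k_n>0\) such that \(M(K)=k_n\capa_+(K)\) for every star body \(K\subset\R^n\).
\end{prop}

\begin{proof}
The elements of \(\mathcal{M}_1(K)\) are the measures \(\nu=\varphi+(1-\varphi(K))\delta_0\), where \(\varphi\) is any finite signed measure on \(K\). Their energy is
\[
I(\nu) = 2\int|x|\dd\varphi - L(\varphi), \qquad L(\varphi)=\iint\bigl(|x|+|y|-|x-y|\bigr)\dd\varphi(x)\dd\varphi(y).
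\]
Let \(\Omega\) be the interior of \(K\) with the origin removed. Every \(\varphi\) is a weak limit of a sequence in \(C_c^\infty(\Omega)\) with bounded total variation, and the kernels are continuous. Optimizing over scalar multiples of \(\varphi\), we obtain
\[
M(K)=\sup_{0\neq\varphi\in C_c^\infty(\Omega)}\frac{\bigl(\int|x|\varphi\bigr)^2}{L(\varphi)} .
\]
Since \(|x|\) is a positive multiple of \(\int(1-\cos\xi\cdot x)|\xi|^{-n-1}\dd\xi\), the number \(L(\varphi)\) is a positive multiple of \(\int|\widehat\varphi(\xi)-\widehat\varphi(0)|^2|\xi|^{-n-1}\dd\xi\). Put \(\varphi=r^{-n-1/2}\psi\). By Lemma~\ref{lem:mellin},
\[
M(K)=k_n\sup_{0\neq\psi\in C_c^\infty(\Omega)}\frac{\bigl(\iint e^{s/2}\psi\dd s\dd\theta\bigr)^2}{\cP_{-(n+1)/2}(\psi)} .
\]
The norms defined by \(\cP_{-(n+1)/2}\) and \(\cP_+\) are dual. By the Hahn--Banach theorem, the supremum is therefore the least value of \(\cP_+(u)\) over functions \(u\) equal to \(e^{s/2}\) on \(\Omega\). This is \(\capa_+(K)\), since \(K\setminus\Omega\) has measure zero.
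\end{proof}

\subsection{Operators along rays}

Let \(w\) be a product of functions \(w_j\) and \(1/w_j\) with \(j\geq0\). Then \(w\) is holomorphic, zero-free and polynomially bounded on \(\Re z\geq0\). Write \(w(\partial)\) for the Fourier multiplier \(w(i\tau)\) in the variable \(s\).

\begin{lemma}\label{lem:causal}
Let \(\alpha>0\), and suppose that \(u\) and \(w(\partial)u\) lie in \(L^2(\R)\). If \(u=e^{\alpha s}\) on \((-\infty,T)\), then \(w(\partial)u=w(\alpha)e^{\alpha s}\) on \((-\infty,T)\).
\end{lemma}

\begin{proof}
We may take \(T=0\). On the imaginary axis we have \(\int ue^{-zs}\dd s=(\alpha-z)^{-1}+g(z)\), where \(g\) lies in the Hardy space of the right half-plane. So the transform of \(w(\partial)u-w(\alpha)e^{\alpha s}\mathbf 1_{s<0}\) is
\[
\frac{w(z)-w(\alpha)}{\alpha-z}+w(z)g(z).
\]
After division by a sufficiently high power of \(1+z\), this lies in the same Hardy space. It is therefore the transform of a distribution supported in \([0,\infty)\).
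\end{proof}

If \(w\) is a product of the \(w_j\), then \(1/w\) is bounded. Applying the lemma to \(w\) and to \(1/w\) gives
\begin{equation}\label{eq:halfline}
\min\bigl\{\|w(\partial)u\|_{L^2}^2 \bigm| u=e^{\alpha s}\text{ on }(-\infty,\log R)\bigr\} = \frac{w(\alpha)^2R^{2\alpha}}{2\alpha}.
\end{equation}
For a ball centred at the origin, the minimizers defining \(\capa_\pm\) depend only on \(s\). Put
\[
W=w_0(\tfrac12)\,w_1(\tfrac12)\cdots w_{n-2}(\tfrac12) \qquad\text{and}\qquad q=w_1w_{n-1}.
\]
Then \eqref{eq:products} and \eqref{eq:halfline} give
\begin{equation}\label{eq:ballcap}
\capa_-(RB)=W^2R, \qquad \capa_+(RB)=q(\tfrac12)^2\,W^2R .
\end{equation}

\subsection{The isoperimetric inequality}

Let \(\dot H\) denote the homogeneous Sobolev space \(\dot H^{(n-1)/2}(\R^n)\) of real functions. It embeds in \(L^{2n}(\R^n)\), and \(C_c^\infty(\R^n\setminus\{0\})\) is dense in it. By Lemma~\ref{lem:mellin}, the substitution \(f=r^{-1/2}u\) identifies \(\dot H\) with \(H^{(n-1)/2}(\cZ)\). We normalize the norm of \(\dot H\) by \(\|f\|^2=\cP_-(u)\). The condition \(u=e^{s/2}\) now reads \(f=1\).

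\begin{theorem}\label{thm:capacity}
If \(f\in\dot H\) is equal to \(1\) on a measurable set of volume \(\omega_nR^n\), then \(\|f\|^2\geq W^2R=\capa_-(RB)\).
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and draw the consequence for magnitude.

\begin{theorem}\label{thm:volume}
Every balanced star body \(K \subset \R^n\) satisfies
\[
\mu_K'(0) \geq \Rv(K)\, \mu_B'(0),
\]
with equality if and only if \(K\) is a ball.
\end{theorem}

\begin{proof}
Let \(R=\Rv(K)\). By \eqref{eq:derivative} and Proposition~\ref{prop:energy-capacity}, we must show that \(\capa_+(K)\geq\capa_+(RB)\).

Let \(u\) be the minimizer for \(\capa_+(K)\). Its component \(u_1\) has the form \(y(s)\cdot\theta\), where the vector \(y(s)\) is fixed by every orthogonal map preserving \(K\). As \(K\) is balanced, \(u_1=0\).

Put \(v=q(\partial)u/q(\frac12)\). For almost every \(\theta\), the function \(u(\cdot,\theta)\) lies in \(H^1(\R)\) and equals \(e^{s/2}\) on \((-\infty,\log\rho(\theta))\). Since \(q(i\tau)=O(1+|\tau|)\), Lemma~\ref{lem:causal} applies and shows that \(v=e^{s/2}\) almost everywhere on \(K\). By Lemma~\ref{lem:gamma}(2) and the identity \(C_{-1}=C_1\),
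\[
C_{\ell-1}C_{\ell+n-1}\geq C_1C_{n-1}=|q(i\tau)|^2 \quad\text{for }\ell\neq1,
\]
with strict inequality for \(\ell\geq2\). Using \eqref{eq:products}, Theorem~\ref{thm:capacity} and \eqref{eq:ballcap} in turn, we get
\[
\capa_+(K)=\cP_+(u)\geq q(\tfrac12)^2\,\cP_-(v)\geq q(\tfrac12)^2\,W^2R=\capa_+(RB).
\]

If equality holds, then \(u_\ell=0\) for all \(\ell\geq1\). So \(u\) depends only on \(s\), and equals \(e^{s/2}\) on the whole ball of radius \(\max\rho\). By \eqref{eq:ballcap} this forces \(\max\rho\leq R\), and hence \(K=RB\).
\end{proof}

\begin{example}
For the unit cube, Theorems \ref{thm:ellipsoid} and \ref{thm:volume} give
\[
\gamma_n\,\omega_n^{-1/n}<M\bigl([0,1]^n\bigr)<\frac n2 .
\]
The left-hand side is asymptotic to \(n/(2\sqrt e)\). Inscribed balls give a lower bound only of order \(\sqrt n\), and no probability measure on the cube has energy greater than \(\sqrt n\).
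\end{example}

\section{Proof of the capacity inequality}
\label{sec:proof}

It remains to prove Theorem~\ref{thm:capacity}. The homogeneous Sobolev norms of orders \(1/2\) and \(1\) do not increase when \(f\) is replaced by \(|f|\), by \(\min(|f|,1)\), or by its symmetric decreasing rearrangement \cite[Chapter~7]{LL}. This proves the theorem for \(n=2\) and \(n=3\), so from now on we assume \(n\geq4\).

Put \(V(f)=\vol\{f=1\}/\omega_n\), and let
\[
\Lambda=\inf\bigl\{\|f\|^2/V(f)^{1/n} \bigm| f\in\dot H,\ V(f)>0\bigr\}.
\]
The quotient is invariant under translations and dilations, and \(\Lambda>0\) by the Sobolev embedding. We must show that \(\Lambda\geq W^2\). We prove first that the infimum is attained, then that a minimizer is radial, and finally that radial functions satisfy the bound.

\subsection{Existence of a minimizer}

We use a splitting argument of the kind introduced by Lieb \cite{Lieb}.

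\begin{lemma}\label{lem:existence}
There is \(f\in\dot H\) with \(V(f)=1\) and \(\|f\|^2=\Lambda\).
\end{lemma}

\begin{proof}
Take \(f_k\) with \(V(f_k)=1\) and \(\|f_k\|^2\to\Lambda\). Let \(\eta\) be an even Schwartz function with \(0\leq\widehat\eta\leq1\) and \(\widehat\eta=1\) on \(|\xi|\leq L\). Then \(\|f_k-f_k*\eta\|_{L^2}=O(L^{-(n-1)/2})\), uniformly in \(k\). If \(L\) is large, there is therefore a point of \(\{f_k=1\}\) at which \(f_k*\eta\geq\frac12\). Translate that point to the origin. Passing to a subsequence, we may assume that \(f_k\to f\) weakly and almost everywhere. Then \(\int f\eta\geq\frac12\), so \(f\neq0\).

Let \(\varphi\in C_c^\infty(\R^n)\). Outside the support of \(\varphi\), the function \(f_k-\varphi\) equals \(1\) wherever \(f_k\) does. By Fatou's lemma,
\[
\limsup_k\,\vol\bigl(\{f_k=1\}\cap\operatorname{supp}\varphi\bigr)\leq\vol\{f=1\}.
\]
Hence \(\liminf V(f_k-\varphi)\geq1-V(f)\), and so
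\[
\Lambda-2\langle f,\varphi\rangle+\|\varphi\|^2=\lim_k\|f_k-\varphi\|^2\geq\Lambda\,(1-V(f))_+^{1/n}.
\]
Letting \(\varphi\to f\) gives \(\Lambda-\|f\|^2\geq\Lambda(1-V(f))_+^{1/n}\). As \(f\neq0\), this forces \(V(f)>0\). But \(\|f\|^2\geq\Lambda V(f)^{1/n}\), so
\[
V(f)^{1/n}+(1-V(f))_+^{1/n}\leq1 .
\]
It follows that \(V(f)=1\) and \(\|f\|^2=\Lambda\).
\end{proof}

\subsection{A minimizer is radial}

We deform a minimizer by conformal maps of \(S^{n-1}\), leaving the radial coordinate fixed. Summing second variations over conformal vector fields is familiar from the theory of harmonic maps \cite{Xin}. The use of a second variation together with a centre-of-mass condition, in place of rearrangement, follows Frank and Lieb's treatment of the Hardy--Littlewood--Sobolev inequality \cite{FL}.

Let \(X_j\) be the spherical gradient of the coordinate function \(\theta_j\). Then \((X_1u,\ldots,X_nu)\) is the spherical gradient of \(u\), and \(\sum_jX_j^2\) is the spherical Laplacian \(\Delta_S\).

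\begin{lemma}\label{lem:second}
There is a bounded, non-negative quadratic form \(\cK\) on \(H^{(n-1)/2}(\cZ)\), vanishing only on functions of \(s\) alone, such that every \(u\in C_c^\infty(\cZ)\) satisfies
\[
\sum_{j=1}^n\frac{\mathrm{d}^2}{\mathrm{d}\eps^2}\bigg|_{\eps=0}\cP_-\bigl(u\circ\exp(\eps X_j)\bigr)=-2\,\cK(u).
\]
\end{lemma}

\begin{proof}
Writing \(\cP_-\) also for the associated bilinear form, the left-hand side is
\[
2\sum_j\cP_-(X_ju)+2\,\cP_-(u,\Delta_Su).
\]
This form is rotation-invariant, so it has no cross terms between spherical harmonics of different degrees. It vanishes in degree zero.

Let \(Y\) be a homogeneous harmonic polynomial of degree \(\ell\geq1\) with unit norm in \(L^2(\mathrm{d}\theta)\). Put \(k=\ell+n-2\), so that \(\Delta_SY=-\ell kY\). On the sphere, define
\[
A_-=\frac{\nabla Y}{\ell+k} \qquad\text{and}\qquad A_+=\theta\,Y-A_- .
\]
The components of \(A_\pm\) are spherical harmonics of degree \(\ell\pm1\). Since \(\int|\nabla Y|^2\dd\theta=\ell k+\ell^2\), we have \(\|A_-\|^2=\ell/(\ell+k)\) and \(\|A_+\|^2=k/(\ell+k)\). The spherical gradient of \(Y\) is \(kA_--\ell A_+\). So the required identity holds when \(\cK\) is the form with symbol
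\[
\ell k\left(P_-(\tau,\ell)-\frac{\ell\,P_-(\tau,\ell+1)+k\,P_-(\tau,\ell-1)}{\ell+k}\right).
\]
By \eqref{eq:products} and \eqref{eq:recurrence},
\[
\frac{\ell\,P_-(\tau,\ell+1)+k\,P_-(\tau,\ell-1)}{P_-(\tau,\ell)}
=\frac{\ell\,C_kC_{k+1}+k\,C_{\ell-1}C_\ell}{C_\ell C_k}
=\frac{(\ell+k)(\ell k+c^2)}{C_\ell C_k}.
\]
The symbol of \(\cK\) is therefore
\[
\ell k\left(1-\frac{\ell k+c^2}{C_\ell C_k}\right)P_-(\tau,\ell).
\]
As \(n\geq4\) we have \(k\geq\ell+2\), so this is positive by Lemma~\ref{lem:gamma}(3).

To see that \(\cK\) is bounded, let \(\phi\) be the angle between the vectors \((\ell,c)\) and \((k,c)\). By Lemma~\ref{lem:gamma}(1),
\[
1-\frac{\ell k+c^2}{C_\ell C_k}\leq1-\cos\phi\leq\sin^2\phi=\frac{c^2(n-2)^2}{(\ell^2+c^2)(k^2+c^2)}\leq\frac{(n-2)^2}{4\ell k}. \qedhere
\]
\end{proof}

We do not know that a minimizer is smooth. We can nonetheless apply the lemma to it, by reading the lemma as an identity on hyperbolic space.

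\begin{prop}\label{prop:radial}
The function \(f\) in Lemma~\ref{lem:existence} is radial about some point.
\end{prop}

\begin{proof}
Let \(A=\{f=1\}\). The function \(y\mapsto\int_A(|x-y|-|x|)\dd x\) is continuously differentiable and tends to infinity with \(|y|\). Translating a minimum point to the origin, we may assume that
\begin{equation}\label{eq:centre}
\int_A\frac{x}{|x|}\dd x=0 .
\end{equation}
Write \(f=r^{-1/2}u\). For an orientation-preserving conformal map \(g\) of \(S^{n-1}\), put \(f_g(r\theta)=f(r\,g(\theta))\), and define
\[
E(g)=\|f_g\|^2=\cP_-(u\circ g), \qquad U(g)=V(f_g)=\int_{S^{n-1}}\varrho(g(\theta))\dd\theta .
\]
Here \(\varrho(\theta)=n\int_0^\infty\mathbf 1_A(r\theta)r^{n-1}\dd r\), an integrable function on the sphere. Composition with \(g\) is bounded on \(H^{(n-1)/2}(\cZ)\) and on \(L^1(S^{n-1})\), locally uniformly in \(g\), and is strongly continuous in \(g\).

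Both \(E\) and \(U\) are unchanged when \(g\) is composed on the right with a rotation. So they are continuous functions on the hyperbolic space \(\mathbb H^n=SO_0(n,1)/SO(n)\), whose base point we call \(o\). The Laplacian of this space is given by
\[
\Delta F(g)=\sum_j\frac{\mathrm{d}^2}{\mathrm{d}\eps^2}\bigg|_{\eps=0}F\bigl(g\exp(\eps X_j)\bigr).
\]
We claim that, as distributions on \(\mathbb H^n\),
\[
\Delta E(g)=-2\,\cK(u\circ g) \qquad\text{and}\qquad \Delta U=0 .
\]
For \(u\in C_c^\infty(\cZ)\), the first identity is Lemma~\ref{lem:second}. For smooth \(\varrho\), the second says that \(\Delta_S(\varrho\circ g)\) has integral zero. The general case follows by approximation, since \(E\), \(U\) and \(\cK(u\circ g)\) then converge locally uniformly in \(g\).

In particular \(U\) is harmonic, and hence smooth. Since \(\operatorname{div}X_j=-(n-1)\theta_j\), its derivative at \(o\) along \(X_j\) is \((n-1)\int\varrho\,\theta_j\dd\theta\), which vanishes by \eqref{eq:centre}. So, on the sphere of radius \(\eps\) about \(o\), the function \(U-1\) is \(O(\eps^2)\) and has mean zero. The mean of \(U^{1/n}\) over that sphere is therefore \(1+O(\eps^4)\).

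Meanwhile \(\Delta E\) is continuous, so by Green's formula the mean of \(E\) over the same sphere is
\[
\Lambda-\frac{\eps^2}{n}\,\cK(u)+o(\eps^2).
\]
But \(E\geq\Lambda U^{1/n}\) everywhere, by the definition of \(\Lambda\). Hence \(\cK(u)=0\), and \(u\) depends only on \(s\).
\end{proof}

\subsection{The radial case}

A radial set need not be a ball, so one step remains. Together with Lemma~\ref{lem:existence} and Proposition~\ref{prop:radial}, the next statement completes the proof of Theorem~\ref{thm:capacity}.

\begin{prop}
Let \(u\in H^{(n-1)/2}(\R)\) be equal to \(e^{s/2}\) on a measurable set \(A\subset\R\) with \(n\int_Ae^{ns}\dd s=R^n>0\). Then \(\cP_-(u)\geq W^2R\).
\end{prop}

\begin{proof}
By inner regularity and translation in \(s\), we may assume that \(A\) has essential supremum \(0\). Then \(R\leq1\). Let \(k=\lfloor(n-1)/2\rfloor\geq1\), and put
\[
p(z)=w_0(z)\cdots w_{2k-1}(z)=\prod_{j=0}^{k-1}\bigl(z+2j+\tfrac12\bigr), \qquad v=\frac{p(\partial)u}{p(\frac12)} .
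\]
The derivatives of a Sobolev function vanish almost everywhere on its zero set, so \(v=e^{s/2}\) almost everywhere on \(A\). In the same way, \(v=(\partial+\frac12)y\) for a function \(y\in H^1(\R)\) equal to \(e^{s/2}\) almost everywhere on \(A\). As \(y\) is continuous,
\begin{equation}\label{eq:moment}
\int_{-\infty}^0v\,e^{s/2}\dd s=y(0)=1 .
\end{equation}
If \(n\) is odd then \(\cP_-(u)=W^2\|v\|_{L^2}^2\). This is at least \(W^2\) by \eqref{eq:moment} and the Cauchy--Schwarz inequality, so we are done.

Now let \(n\) be even. Write \(w=w_{n-2}\) and \(\cQ(g)=\|w(\partial)g\|_{L^2}^2\) for \(g\in H^{1/2}(\R)\). Then \(\cP_-(u)=W^2\,\cQ\bigl(v/w(\frac12)\bigr)\). Put \(\beta=n-\frac32\) and \(N=2n-2\). By Lemma~\ref{lem:mellin} in dimension \(N\), the number \(\cQ(g)\) is a constant multiple of the squared norm of the radial function \(r^{-\beta}g(\log r)\) in \(\dot H^{1/2}(\R^N)\). This has two consequences. First, \(\cQ(|g|)\leq\cQ(g)\). Second,
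\begin{equation}\label{eq:half}
g=e^{\beta s}/w(\beta)\text{ almost everywhere on }A \quad\Longrightarrow\quad \cQ(g)\geq\frac{R^{2\beta}}{2\beta}.
\end{equation}
Indeed, among sets with a given value of \(\int e^{ns}\dd s\), a left half-line minimizes \(\int e^{Ns}\dd s\). So \(N\int_Ae^{Ns}\dd s\geq R^N\), and \eqref{eq:half} follows from rearrangement in \(\R^N\) and \eqref{eq:halfline}.

For \(0<\alpha\leq\beta\), let \(v_\alpha=w(\partial)^{-1}(e^{\alpha s}\mathbf 1_{s<0})\). Then \(\cQ(v_\alpha)=1/(2\alpha)\), and \(v_\alpha=e^{\alpha s}/w(\alpha)\) for \(s<0\) by Lemma~\ref{lem:causal}. The beta integral gives
\[
w(z)=\int_0^\infty\bigl(1-e^{-(z+\beta)x}\bigr)\,\Pi(x)\dd x, \qquad \Pi(x)=\sqrt{\tfrac2\pi}\;\frac{e^{-x}}{(1-e^{-2x})^{3/2}},
\]
for \(\Re z\geq-\beta\). So, for \(g\in C_c^\infty(\R)\),
\[
w(\partial)g(s)=\int_0^\infty\bigl(g(s)-e^{-\beta x}g(s-x)\bigr)\,\Pi(x)\dd x .
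\]
Integrating against \(e^{\alpha s}\) over \(s<0\), we find that
\begin{equation}\label{eq:pairing}
\cQ(v_\alpha,g)=w(-\alpha)\int_{-\infty}^0g\,e^{\alpha s}\dd s+\int_{-\infty}^0g\,\psi_\alpha\dd s,
\end{equation}
where
\[
\psi_\alpha(s)=\int_{|s|}^\infty e^{\alpha(s+x)-\beta x}\,\Pi(x)\dd x .
\]
Since \(s+x\geq0\) in this integral, \(0\leq\psi_\alpha\leq\psi_\beta\). The function \(\psi_\beta\) is \(O(|s|^{-1/2}e^{\beta s})\), so it lies in \(L^{3/2}\). As \(H^{1/2}(\R)\) embeds in \(L^3(\R)\), identity \eqref{eq:pairing} extends to all \(g\in H^{1/2}(\R)\).

Take \(g=v_{1/2}-v/w(\frac12)\). This function vanishes almost everywhere on \(A\), and \(\int_{-\infty}^0ge^{s/2}\dd s=0\) by \eqref{eq:moment}. Since \(w(-\beta)=0\), it follows from \eqref{eq:pairing} that \(\cQ(v_{1/2},g)\leq\cQ(v_\beta,|g|)\). Therefore
\begin{align*}
\cQ\bigl(v/w(\tfrac12)\bigr)
&=1-2\,\cQ(v_{1/2},g)+\cQ(g)\\
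&\geq1-2\,\cQ(v_\beta,|g|)+\cQ(|g|)\\
&=1-\frac1{2\beta}+\cQ(v_\beta-|g|)\\
&\geq1-\frac{1-R^{2\beta}}{2\beta},
\end{align*}
where the last line applies \eqref{eq:half} to \(v_\beta-|g|\). By Bernoulli's inequality, the final expression is at least \(R\).
\end{proof}

\begin{remark}\label{rem:limits}
We expect the lower half of \eqref{eq:prediction} to hold for every compact set at every scale. The argument above falls short of this for three reasons.
\begin{enumerate}
\item The analogue of \(\cK\) for \(\cP_+\) is not non-negative: its symbol is negative at \(\tau=0\) when \(\ell\) is large. This is why we pass from \(\cP_+\) to \(\cP_-\).
\item The operator \(q(\partial)\) that lowers the order is not local in general, and the comparison of symbols fails in degree \(\ell=1\). This is why the body must be star-shaped and balanced.
\item The diagonalization in Lemma~\ref{lem:mellin} uses the homogeneity of the kernel \(|x-y|\), which \(e^{-t|x-y|}\) does not share.
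\end{enumerate}
\end{remark}

\end{document}
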